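\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Query Bound for $\ell_p$-Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of a theorem of Haslebacher, Lill, Schnider, and Weber: for every $p\in[1,\infty]$, a $\lambda$-contraction of $([0,1]^d,\ell_p)$ can be solved to residual error $\eps$ with $\bigO(d^2(\log\frac1\eps+\log\frac1{1-\lambda}))$ queries.

The proof maintains a finite set of candidates. If every grid point admitted an answer that rules out few candidates, we could interpolate these answers linearly, and a Brouwer fixpoint of the resulting map would lie strictly closer to some candidate than itself. This argument replaces the theory of $\ell_p$-halfspaces and mass distributions behind the original proof. It treats all $p$ alike, and it shows that queries on a grid suffice for every $p$, at the granularity previously obtained for $p=1$.
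\end{abstract}

\section{Introduction}

A map $f:[0,1]^d\to[0,1]^d$ is a \emph{$\lambda$-contraction} if it multiplies distances by at most $\lambda<1$. By Banach's theorem~\cite{Banach}, it has exactly one fixpoint. We are interested in how many evaluations of $f$ are needed to find a point that $f$ moves by at most $\eps$, when distances are measured in an $\ell_p$-norm.

Iterating $f$ finds such a point, but the number of steps grows with $\frac1{1-\lambda}$. This quantity is exponentially large for the contractions that arise from simple stochastic games~\cite{Condon} and from ARRIVAL~\cite{Arrival}, so one asks for a bound that is polynomial in $d$, $\log\frac1\eps$, and $\log\frac1{1-\lambda}$. Such bounds are classical for $p=2$~\cite{STW}, and Chen, Li, and Yannakakis~\cite{CLY} obtained one for $p=\infty$. Haslebacher, Lill, Schnider, and Weber~\cite{HLSW} then covered all $p$ by extending Rado's centerpoint theorem~\cite{Rado} to $\ell_p$-geometry. To our knowledge, theirs is so far the only proof for the full range of $p$. Most of it is spent on the shape of $\ell_p$-halfspaces and on how their mass varies. We show that none of this analysis is needed.

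\subsection{Results}

We reprove the main theorem of~\cite{HLSW}, the bound of $\bigO(d^2(\log\frac1\eps+\log\frac1{1-\lambda}))$ queries for all $p\in[1,\infty]$ (Theorem~\ref{thm:main}). Apart from the fixpoint theorems of Banach and Brouwer, we use only the standard triangulation of a grid.

Two extensions come at almost no cost. First, all queries can be made on a dyadic grid of spacing at most $\frac{\eps}{2d}\frac{1-\lambda}{1+\lambda}$ (Theorem~\ref{thm:grid}). This is proved in~\cite{HLSW} for $p=1$, and rounding for general $p$ is left open there. Second, both theorems hold, with the same proofs, for every norm in which the standard unit vectors have length at most $1$.

\subsection{Proof Techniques}

Our candidates for the fixpoint are the points of a fine grid. After querying $x$, we keep only those candidates that are closer to $f(x)$ than to $x$ by more than $\delta$, where $\delta$ bounds the diameter of a grid cell. The candidate nearest to the fixpoint passes this test unless $x$ is already a solution. It therefore suffices to find a query at which every possible answer removes a $\frac1{d+1}$-fraction of the candidates.

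Suppose that there is none. Then an adversary has, at each grid point $x$, an answer $g(x)$ that removes less than this fraction. We apply Brouwer's theorem to \emph{the adversary's answers}, interpolated over a triangulation of the grid. The resulting fixpoint lies in a simplex with $d+1$ vertices, and some candidate survives the answers at all of them. The margin $\delta$ lets us treat these vertices as a single point, and convexity of the norm gives a contradiction. Continuity of the map is automatic, and the factor $d+1$ is the number of vertices of a simplex.

\subsection{Discussion}

\paragraph{Comparison to Haslebacher, Lill, Schnider, and Weber~\cite{HLSW}.}
Their proof also uses Brouwer's theorem, applied to a map defined by integrating over all directions the mass that a halfspace lacks. To show that this map is continuous and that its fixpoints are centerpoints, they introduce limit halfspaces, compute subgradients of $\ell_p$-norms, bound angles, prove that halfspace boundaries are null sets, and analyze a projection onto a large ball. They then estimate the volume of $\ell_p$-balls, and they take the case $p=\infty$ from~\cite{CLY}. Here, Lemma~\ref{lem:center} and a count of grid points replace all of these steps.

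We keep several of their ideas. The scheme of repeatedly discarding a fraction of the search space is from~\cite{STW,CLY,HLSW}, and the last two of these papers also count grid points. Lemma~\ref{lem:survive} is a variant of~\cite[Lemma~4.1]{HLSW}. Playing a union bound over $d+1$ halfspaces against the convexity of a ball is the idea of~\cite[Lemma~3.16 and Corollary~3.17]{HLSW}. Switching to plain iteration in order to remove a $\log d$ term is theirs as well. What is new is the combination of a margin with interpolated answers. As in~\cite{HLSW}, we bound only the number of queries, and not the time needed to choose them.

\paragraph{Comparison to Greenberg's Theorem.}
Greenberg~\cite{Greenberg} proved that if finitely many voters have continuous convex preferences on a compact convex set of dimension $d$, then some alternative is not beaten by any majority larger than $\frac d{d+1}$. If candidates are viewed as voters who prefer nearby points, Lemma~\ref{lem:center} is a grid version of this statement. We prove it directly and do not use Greenberg's result. Interpolating vectors attached to the vertices of a triangulation is a classical device from simplicial fixpoint algorithms; see~\cite{Todd}.

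\subsection{Further Related Work}

Recent papers address the running time for particular norms. Daskalakis, Farina, and Zhang~\cite{DFZ} achieve time $\mathrm{poly}(d,p,\log\frac1\eps)$ for even integers $p$. For $p=\infty$, subexponential algorithms appear in~\cite{FH,CLY2}, and Fearnley~\cite{Fearnley} gives an exposition of a polynomial-time algorithm due to OpenAI. These results rely on the specific norm and do not cover general $p$.

\subsection{Overview and Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:center} shows that good queries exist. The proof of the main theorem is completed in Section~\ref{sec:bound}, and the rest of Section~\ref{sec:alg} concerns the grid setting. Appendix~\ref{sec:appendix}, which is not needed for the query bounds, derives the centerpoint theorems of~\cite{HLSW} from our lemma.

\section{Preliminaries}\label{sec:prelim}

Fix $p\in[1,\infty]$ and write $\norm{\cdot}$ for the $\ell_p$-norm on $\R^d$. Outside the appendix, we use only that it is a norm with $\norm{x}\le\sum_i|x_i|$. In particular, $[0,1]^d$ has diameter at most $d$.

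\begin{definition}[Contraction, Approximate Fixpoint]
Let $0\le\lambda<1$ and $0<\eps\le1$. A map $f:[0,1]^d\to[0,1]^d$ is a \emph{$\lambda$-contraction} if $\norm{f(x)-f(y)}\le\lambda\norm{x-y}$ for all $x,y$. A point $x$ is an \emph{$\eps$-approximate fixpoint} if $\norm{f(x)-x}\le\eps$.
\end{definition}

An algorithm knows $d,p,\lambda,\eps$ and is charged only for evaluations of $f$. Logarithms inside $\bigO(\cdot)$ are understood to be at least $1$. We write $x^\star$ for the fixpoint of $f$, which exists by Banach's theorem. For all $x$,
\begin{equation}\label{eq:residual}
\norm{f(x)-x}\le\norm{f(x)-x^\star}+\norm{x^\star-x}\le(1+\lambda)\norm{x-x^\star}.
\end{equation}

\begin{theorem}[Brouwer~\cite{Brouwer}]
Every continuous map from $[0,1]^d$ to itself has a fixpoint.
\end{theorem}

For an integer $n\ge1$, let $G=\{0,\frac1n,\dots,1\}^d$ and $\delta=\frac dn$. Two points in the same grid cell are at distance at most $\delta$, and every point of $[0,1]^d$ is within $\delta/2$ of a point of $G$. Cutting each cell into $d!$ simplices, one for each ordering of the coordinates relative to its lowest corner, yields the standard triangulation of $[0,1]^d$ with vertex set $G$~\cite{Freudenthal,Kuhn}. Hence every map $G\to[0,1]^d$ extends to a continuous map $[0,1]^d\to[0,1]^d$ that is affine on each simplex.

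\section{Thick Halfspaces and Grid Centerpoints}\label{sec:center}

The following set contains the candidates that we will discard when the query $x$ receives the answer~$y$.

\begin{definition}[Thick Halfspace]
For $x,y\in\R^d$, let
\[
H^\delta_{x,y}=\{z\in[0,1]^d \mid \norm{x-z}\le\norm{y-z}+\delta\}.
\]
\end{definition}

\begin{lemma}[Grid Centerpoint]\label{lem:center}
For every $M\subseteq G$, there is $x\in G$ such that $|M\cap H^\delta_{x,y}|\ge\frac{|M|}{d+1}$ for all $y\in[0,1]^d$.
\end{lemma}

\begin{proof}
Otherwise, we can choose for each $x\in G$ a point $g(x)\in[0,1]^d$ with $|M\cap H^\delta_{x,g(x)}|<\frac{|M|}{d+1}$. Extend $g$ affinely to each simplex of the triangulation. By Brouwer's theorem, $g$ has a fixpoint $c$. Let $x_0,\dots,x_d$ be the vertices of a simplex containing $c$. Then $c=g(c)$ is a convex combination of $g(x_0),\dots,g(x_d)$.

The $d+1$ sets $H^\delta_{x_i,g(x_i)}$ together contain fewer than $|M|$ points of $M$, so some $z\in M$ lies in none of them. Using convexity of the norm, the choice of $z$, and $\norm{x_i-c}\le\delta$, in this order, we get
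\[
\norm{c-z}\;\le\;\max_i\norm{g(x_i)-z}\;<\;\max_i\norm{x_i-z}-\delta\;\le\;\norm{c-z},
\]
a contradiction.
\end{proof}

\section{Finding Approximate Fixpoints}\label{sec:alg}

From now on, $f$ is a $\lambda$-contraction and $n$ is the smallest power of two with $n\ge\frac{2d}{\eps}\frac{1+\lambda}{1-\lambda}$. With $R=\frac1{\eps(1-\lambda)}$, this choice gives
\begin{equation}\label{eq:n}
2\delta\le\frac{1-\lambda}{1+\lambda}\,\eps\qquad\text{and}\qquad n\le 8dR.
\end{equation}

\subsection{The Query Bound}\label{sec:bound}

Fix $z^\star\in G$ with $\norm{z^\star-x^\star}\le\delta/2$. We first check that this candidate is never discarded.

\begin{lemma}\label{lem:survive}
If $\norm{f(x)-x}>\eps$, then $z^\star\notin H^\delta_{x,f(x)}$.
\end{lemma}

\begin{proof}
Let $r=\norm{x-x^\star}$. By~\eqref{eq:residual} we have $r>\frac\eps{1+\lambda}$, so $(1-\lambda)r>2\delta$ by~\eqref{eq:n}. Therefore
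\[
\norm{x-z^\star}-\norm{f(x)-z^\star}\ge\Big(r-\frac\delta2\Big)-\Big(\lambda r+\frac\delta2\Big)>\delta.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~4.2]{HLSW}}]\label{thm:main}
Let $p\in[1,\infty]$. There is an algorithm that finds an $\eps$-approximate fixpoint of any $\lambda$-contraction of $([0,1]^d,\ell_p)$ with $\bigO(d^2(\log\frac1\eps+\log\frac1{1-\lambda}))$ queries.
\end{theorem}

\begin{proof}
Start with $M=G$ and repeat the following step. Query a point $x$ given by Lemma~\ref{lem:center} for $M$. If $\norm{f(x)-x}\le\eps$, output $x$; otherwise replace $M$ by $M\setminus H^\delta_{x,f(x)}$. By Lemma~\ref{lem:survive}, $z^\star$ stays in $M$. After $k$ unsuccessful queries, we thus have
\[
1\le|M|\le(n+1)^d\Big(1-\frac1{d+1}\Big)^k\le(n+1)^d e^{-k/(d+1)}.
\]
Hence the algorithm stops after at most $1+d(d+1)\ln(n+1)$ queries. If $d\le R$, then $n\le8R^2$, and this is $\bigO(d^2\log R)$, as claimed.

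If $d>R$, then $\eps>\frac1d$ and $\lambda<1-\frac1d$, and we iterate $f$ instead. For $k=\lceil d\ln(4d^2)\rceil=\bigO(d^2)$,
\begin{equation}\label{eq:iterate}
\lambda^kd\le e^{-k/d}d\le\frac1{4d}<\frac\eps4 .
\end{equation}
The point $x=f^k(0)$ therefore satisfies $\norm{f(x)-x}\le\lambda^k\norm{f(0)-0}\le\lambda^kd<\eps$.%
\footnote{Our convention on logarithms matters only when $R<2$, and even then it can be traded for an additive constant. In that case $\eps>\frac12$ and $\lambda<\frac12$. One iteration suffices if $\lambda\le\frac1{2d}$. Otherwise $\lceil\log_2(2d)\rceil\le2d\le4d^2\lambda\le4d^2\ln R$ iterations suffice.}
\end{proof}

\subsection{Keeping All Queries on the Grid}

The first algorithm above already queries only points of $G$. Rounding the iteration as well extends \cite[Theorem~4.3]{HLSW} from $p=1$ to all $p$.

\begin{theorem}\label{thm:grid}
For every $p\in[1,\infty]$ and every integer $b\ge\log_2\big(\frac{2d}\eps\frac{1+\lambda}{1-\lambda}\big)$, the bound of Theorem~\ref{thm:main} can be achieved with all queries and the output in $\{0,2^{-b},\dots,1\}^d$.
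\end{theorem}

\begin{proof}
This grid contains $G$ by the choice of $n$, so only the case $d>R$ needs attention. Let $x_0=0$, and let $x_{j+1}\in G$ be within $\delta/2$ of $f(x_j)$. Then $\norm{x_{j+1}-x^\star}\le\lambda\norm{x_j-x^\star}+\delta/2$. For $k$ as in~\eqref{eq:iterate}, induction and~\eqref{eq:n} give
\[
\norm{x_k-x^\star}\le\lambda^kd+\frac{\delta}{2(1-\lambda)}\le\frac\eps4+\frac\eps4 .
\]
By~\eqref{eq:residual}, $x_k$ is an $\eps$-approximate fixpoint.
\end{proof}

\subsection{Maps That Break the Promise}

Lemma~\ref{lem:center} makes no assumption on the answers. On an arbitrary map $f:G\to[0,1]^d$, the first algorithm therefore either finds an $\eps$-approximate fixpoint or reaches $M=\emptyset$ within $1+d(d+1)\ln(n+1)$ queries. In the second case, the thick halfspaces of its unsuccessful queries cover $G$. By Lemma~\ref{lem:survive}, these queries certify that $f$ is not the restriction of a $\lambda$-contraction. Thus the total search problem of~\cite[Section~4.3]{HLSW}, with thick halfspaces in place of exact ones, is total and query-efficiently solvable for every $p$.

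\appendix

\section{Recovering the \texorpdfstring{$\ell_p$}{lp}-Centerpoint Theorems}\label{sec:appendix}

Letting the grid spacing tend to zero yields the centerpoint theorems for mass distributions and for point sets~\cite[Theorems~3.13 and~3.18]{HLSW} simultaneously.

\begin{corollary}
Let $p\in[1,\infty]$, and let $\mu$ be a finite Borel measure on $\R^d$ with bounded support. There is $c\in\R^d$ such that, for every $v\ne0$,
\[
\mu\big(\{z \mid \norm{c-z}\le\norm{c-tv-z}\text{ for all }t>0\}\big)\ge\frac{\mu(\R^d)}{d+1}.
\]
\end{corollary}

\begin{proof}
After translating and scaling, $\mu$ is supported in $[0,1]^d$. Let $m=\frac{\mu(\R^d)}{d+1}$. The proof of Lemma~\ref{lem:center} uses only a union bound, so it applies to $\mu$ in place of the counting measure on $M$. For every $n\ge1$, it gives $c_n\in[0,1]^d$ with $\mu(H^{d/n}_{c_n,y})\ge m$ for all $y\in[0,1]^d$. The same bound holds for all $y\in\R^d$, because clipping the coordinates of $y$ to $[0,1]$ does not increase its $\ell_p$-distance to any point of the cube.

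Let $c$ be a limit point of $(c_n)$. Given $\eta>0$, some $n$ satisfies $\frac dn+\norm{c_n-c}\le\eta$, and then $H^{d/n}_{c_n,y}\subseteq H^\eta_{c,y}$. Letting $\eta\downarrow0$ shows that $\mu(H^0_{c,y})\ge m$ for all $y$. Finally, $t\mapsto\norm{c-tv-z}$ is convex, so the sets $H^0_{c,c-tv}$ shrink as $t\downarrow0$. Their intersection thus has measure at least $m$, which is the claim.
\end{proof}

\end{document}
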